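\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hsp}{\mathsf{HSP}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Minimax Optimal Prediction Sets with Data Missing at Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

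\begin{document}
\maketitle

\begin{abstract}
Doubly robust prediction sets for incomplete data miss their nominal coverage by at most a product of nuisance estimation errors. How short a valid set can be has remained open. We answer this question for an arbitrary family of missingness patterns, monotone or not, with an unknown missing-at-random mechanism. Let the mechanism and the full-data density be $s$-H\"older. Let the joint density of the baseline covariates and the outcome, $d_0$ variables in all, be $\gamma$-H\"older with $\gamma\ge\max(s,1)$. Among sets with finite-sample coverage $1-\alpha$, the minimax excess of expected length over the oracle has exact order
\[
n^{-2\gamma/(2\gamma+d_0)}+n^{-4s/(2s+d_*)} .
\]
Here $d_*$ is an explicit combinatorial dimension of the pattern family, and the lower bound requires that $\gamma=s$ or that $d_*$ exceed the number of baseline covariates. The first term is the complete-data rate. The second is the \emph{square} of the doubly robust product, and it is unavoidable even at a fixed, infinitely smooth distribution. We also find the minimax rate under training-conditional validity, which can be polynomially slower. The optimal sets are built from a higher-order estimator of coverage that is tuned to balance its bias against its variance, not its standard deviation.
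\end{abstract}

\section{Introduction and Motivation}

A prediction set is judged by its coverage and its size. Given $n$ i.i.d.\ observations and a new pair $(X_{n+1},Y_{n+1})$, one asks for a small set $\hC(X_{n+1})$ such that
\begin{equation}\label{eq:valid}
\Pb\{Y_{n+1}\in\hC(X_{n+1})\}\ge1-\alpha .
\end{equation}
With complete data, conformal prediction \citep{vovk2005} delivers \eqref{eq:valid} for any score, and a good score gives sets of nearly optimal size \citep{lei2013,lei2014}.

In a cohort study, outcomes and intermediate measurements are often missing for reasons that depend on what was recorded. For an unknown mechanism, no informative set is valid without further assumptions \citep[Theorem 1]{yang2024}. \citet{paul2025} give a general construction from efficient influence functions. It covers dropout and intermittent missingness, and its coverage falls short of $1-\alpha$ by products of errors in the propensity scores and outcome regressions, plus smaller terms. They close by asking how optimality of a prediction set should be defined when data are missing, and whether it can be attained.

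We define optimality as the smallest worst-case excess of expected length over the oracle set, subject to \eqref{eq:valid} holding without slack on a smoothness class. We then find this quantity up to constant factors. The answer shows which missingness patterns matter and when missing data cost nothing in rate. It also shows that the product of nuisance errors is far from the true limit.

\subsection{Notation and semiparametric ingredients}

The full data $W=(X,Z,Y)\in[0,1]^d$ consist of $d_X\ge1$ baseline covariates, auxiliary variables $Z$, and a scalar outcome. Only $X$ is available at prediction time. Put $d_0=d_X+1$.

A \emph{pattern} is a set of observed coordinates. We fix a family $\cS$ of incomplete patterns, each containing $X$ and at least one omitting $Y$. The complete pattern is written $\infty$. We observe $n$ i.i.d.\ copies of $O=(C,W_C)$, where $C\in\cS\cup\{\infty\}$. The data are missing at random (MAR):
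\[
\Pb(C=S\mid W=w)=\omega_S(w_S)\quad(S\in\cS),\qquad \omega_\infty=1-\sum_{S\in\cS}\omega_S .
\]
The index $S$ runs over $\cS$, and $k$ runs over $\cS\cup\{\infty\}$.

Let $p$ be the density of $W$. For a set $T$ of coordinates, write
\[
I_Tu=\int u\,dw_{T^c},\qquad p_T=I_Tp,\qquad E_Tu=I_T(pu)/p_T .
\]
Thus $E_T$ is conditional expectation given $W_T$. The density of $O$ is the vector $q=(q_k)$ with $q_k=\omega_kp_k$. For a signed measure or a density $\nu=(\nu_k)$, put $\langle\nu,\Phi\rangle=\sum_k\int\Phi_k\,d\nu_k$. The \emph{information operator} is
\[
\cM u=\sum_k\omega_kE_ku .
\]
The efficient influence function of $\psi(g)=\E g(X,Y)$ is $E_C\cM^{-1}g-\psi(g)$ \citep{robins1994,tsiatis2006}. For non-monotone patterns it generally has no closed form.

Let $\mu$ be the density of $(X,Y)$, let $\mu_X$ be that of $X$, and put $f=\mu/\mu_X$. We identify a prediction set with a subset $\cC$ of $[0,1]^{d_0}$. Its coverage is $\mu(\cC)=\int_\cC\mu$ and its expected length is $\int_\cC\mu_X$. Procedures may be randomized.

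We write $|B|$ for Lebesgue measure and $\|\cdot\|_r$ for the Lebesgue $L^r$ norm. The H\"older norm $\|\cdot\|_{C^s}$ is the largest of the sup norms of the derivatives of order less than $s$ and the $(s-\lceil s\rceil+1)$-H\"older constants of the highest of them. Constants $\mathfrak C$, and those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d,\cS,\alpha$ and the parameters $s,\gamma,L,\delta$ introduced below.

\subsection{Related literature on coarsened data}

Weighted conformal prediction is exact when the propensity score is known \citep{tibshirani2019}. For estimated mechanisms, \citet{lei2021}, \citet{qiu2023}, \citet{yang2024}, \citet{paul2025} and \citet{barnatchez2026} give doubly or multiply robust coverage statements. These results control coverage and do not determine the least possible length. General corrections for non-monotone losses \citep{angelopoulos2026,aldirawi2026} cost about $n^{-1/2}$ in risk for arbitrary bounded losses, which can exceed the whole rate obtained here.

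For complete data, length is studied by \citet{lei2013}, \citet{lei2014} and \citet{ohn2026}. The last of these gives a minimax theory for conditional coverage and excess mass, and uses a conditional form of our identity \eqref{eq:id}. \citet{li2026} and \citet{isaev2026} study optimality under a \emph{known} covariate shift. Our handling of the complete-data term follows the level-set and classification literature \citep{polonik1995,audibert2007,rigollet2009}.

Non-monotone MAR models are treated by \citet{robinsgill1997}, \citet{gill1997} and \citet{sun2018}. Recently, \citet{zou2026} analyzed nonparametric maximum likelihood in these models.

The closest technical work is the theory of higher-order influence functions \citep{robins2008,robins2009,robins2017}. For a single incomplete pattern in $d_*$ dimensions, it gives the estimation rate $n^{-1/2}+n^{-4s/(4s+d_*)}$. We take from it, and from \citet{kerkyacharian1996}, the idea of truncating each term of an expansion at its own resolution. Estimating Taylor terms on independent blocks follows \citet{koltchinskii2023}. Our calibration step uses error feedback in the spirit of \citet{gibbs2021}. Our lower bound combines random-sign mixtures \citep{birge1995,robins2009} with a change-of-expectation inequality, as used by \citet{derumigny2023} for bias--variance trade-offs.

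\subsection{Contributions and Organization}

\begin{enumerate}
\item We find the minimax excess length of valid prediction sets under MAR, with no logarithmic gap (Theorem~\ref{thm:main}). To our knowledge this is the first such rate for an unknown missingness mechanism, even with one incomplete pattern. It is attained by Higher-order Split Prediction ($\hsp$), which satisfies \eqref{eq:valid} for every $n$.

\item We show that the pattern family enters the rate through one integer $d_*$ (Definition~\ref{def:rel}). Under non-monotone missingness, this integer can be set by a pattern in which the outcome is \emph{observed}.

\item We find the minimax excess length under training-conditional validity (Theorem~\ref{thm:pac}). The part of that rate due to missing data is polynomially larger than under marginal validity.

\item We construct a coverage estimator whose bias stays small at resolutions with up to $n^2$ cells, for any pattern family (Theorem~\ref{thm:est}). The construction needs no closed form for the influence function.
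\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:example} explains the rate in a dropout problem. Section~\ref{sec:general} gives the assumptions, the method and the theorems. Section~\ref{sec:app} evaluates the rate for specific designs, and Section~\ref{sec:disc} discusses limitations. All proofs are in the supplement.

\section{Motivating example: Two-stage dropout}\label{sec:example}

Suppose that units reveal $X$, or $(X,Z)$, or all of $(X,Z,Y)$. Let $d_*$ be the dimension of $(X,Z)$. The reasoning in this section is informal.

An $s$-H\"older propensity score or outcome regression on $d_*$ variables can be learned with $L^2$ error $n^{-s/(2s+d_*)}$, and no better in the worst case. The doubly robust slack is then $n^{-2s/(2s+d_*)}$. Raising the nominal level by this amount restores validity and adds the same order of length.

Now suppose we have an estimator of coverage with bias $B$ and variance $V$. The bias must be offset by raising the level, which costs length of order $B$. The noise acts differently. It makes the set sometimes too long and sometimes too short, and these errors cancel to first order in both expected coverage and expected length. What remains is of order $V$. The relevant criterion is therefore $B+V$, whereas estimation of the coverage would use $B+\sqrt V$.

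At resolution $h$, higher-order estimators have $B\asymp h^{2s}$ and $V\asymp n^{-1}+n^{-2}h^{-d_*}$. Minimizing $B+V$ gives $h=n^{-2/(2s+d_*)}$ and the cost $n^{-4s/(2s+d_*)}$. When $d_*>2s$, this resolution has more cells than there are observations. Table~\ref{tab:compare} compares the resulting rates.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Calibration & Added to the complete-data rate & Example\\
\midrule
Level raised by the doubly robust slack & $n^{-2s/(2s+d_*)}$ & $n^{-1/3}$\\
Optimal, training-conditional (Theorem~\ref{thm:pac}) & $n^{-1/2}+n^{-4s/(4s+d_*)}$ & $n^{-1/2}$\\
Optimal, marginal (Theorem~\ref{thm:main}) & $n^{-4s/(2s+d_*)}$ & $n^{-2/3}$\\
\bottomrule
\end{tabular}
\caption{Orders of excess length. The example has $s=\gamma=2$, one baseline covariate and seven auxiliary variables. Its complete-data rate is $n^{-2/3}$.}
\label{tab:compare}
\end{table}

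\section{Optimal prediction under general missingness patterns}\label{sec:general}

\subsection{The model and the oracle}

Fix $0<s\le\gamma$, $L\ge2$ and $\alpha\in(0,1)$.

\begin{assumption}[Smoothness and positivity]\label{a:1}
The data are MAR, $\|p\|_{C^s}\le L$, $\|\omega_S\|_{C^s}\le L$ for all $S\in\cS$, $p\ge1/L$, and $\omega_\infty\ge1/L$.
\end{assumption}

\begin{assumption}[Regular target]\label{a:2}
We have $\|\mu\|_{C^\gamma}\le L$. There is a level $\lambda$ with $\mu(\{f>\lambda\})=1-\alpha$ such that, for $0<t\le1/L$,
\[
|\{|f-\lambda|\le t\}|\le Lt,\qquad
|\{0<f-\lambda\le t\}|\ge t/L,\qquad
|\{0<\lambda-f\le t\}|\ge t/L .
\]
\end{assumption}

Let $\cP_s$ be the set of laws satisfying Assumption~\ref{a:1}, and let $\cP_{s,\gamma}$ be the set of those satisfying both. Assumption~\ref{a:2} is the usual two-sided margin condition. We use it for length only, not for coverage.

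The oracle set is $\cC^*=\{f>\lambda\}$. Define the excess length and the excess mass of a set by
\[
\cE(\cC)=\int_\cC\mu_X-\int_{\cC^*}\mu_X,\qquad
\cR(\cC)=\int_{\cC\triangle\cC^*}|f-\lambda|\,\mu_X .
\]
Writing $f=\lambda+(f-\lambda)$ in $\mu(\cC)-\mu(\cC^*)$ gives
\begin{equation}\label{eq:id}
\lambda\,\cE(\cC)=\{\mu(\cC)-(1-\alpha)\}+\cR(\cC),\qquad L^{-2}\le\lambda\le L^2 .
\end{equation}
Hence every procedure satisfying \eqref{eq:valid} has $\E\cE(\hC)\ge0$.

\begin{definition}[Relevant patterns]\label{def:rel}
Put $S_0=\{Y\}$. A pattern $S\in\cS$ is \emph{relevant} if there are $S_1,\dots,S_m=S$ in $\cS$ with $S_{i-1}\not\subseteq S_i$ for $i=1,\dots,m$. Let $d_*$ be the largest number of coordinates in a relevant pattern.
\end{definition}

In words, a pattern is relevant if it omits the outcome, or omits a variable that some relevant pattern shows.

Let $U$ be the union of $(X,Y)$ and all relevant patterns. Every relevant pattern is a proper subset of $U$, and every other pattern contains $U$. Discard the coordinates outside $U$ and count the irrelevant patterns as complete. The reduced data still satisfy Assumption~\ref{a:1}, and all their incomplete patterns have at most $d_*$ coordinates. The methods below, and the proofs of their upper bounds, work with these reduced data.

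\subsection{A higher-order estimator of coverage}

We first express $\psi(g)$ through $q$. Consider the following equations for functions $v$ and $\phi$ of $w$:
\begin{align}
\frac1v+\sum_S\frac{q_S}{I_S(q_\infty v)}&=1,\label{eq:v}\\
\frac\phi v+\sum_S\frac{q_S\,I_S(q_\infty v\phi)}{\{I_S(q_\infty v)\}^2}&=g.\label{eq:phi}
\end{align}
At a law in $\cP_s$, the function $v=1/\omega_\infty$ solves \eqref{eq:v}, and \eqref{eq:phi} reads $\cM\phi=g$. Lemma~\ref{lem:map} shows that the solutions extend smoothly to a sup-norm neighborhood of any such $q$. On this neighborhood, put
\[
\Psi(q)=\int g\,q_\infty v,\qquad \Phi_\infty(q)=\phi,\qquad
\Phi_S(q)=\frac{I_S(q_\infty v\phi)}{I_S(q_\infty v)} .
\]
The derivatives $D^j\Phi$ are computed recursively by differentiating \eqref{eq:v} and \eqref{eq:phi}.

For $0<b\le1$, let $\Pi_b$ be the $L^2$ projection onto piecewise polynomials of degree at most $\lceil\gamma\rceil$ in each coordinate, on the grid of mesh $1/\lceil1/b\rceil$. It acts on each component of $q$ separately. Its kernel $K_b$ is a tensor product, and through this kernel it also acts on measures. In dimension $a$ we have the standard bounds
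\[
\|K_b(w,\cdot)\|_1\lesssim1,\qquad \|K_b(w,\cdot)\|_2^2\lesssim b^{-a},\qquad
\|u-\Pi_bu\|_\infty\lesssim b^t\|u\|_{C^t}\quad(t\in\{s,\gamma\}).
\]

Put $c_*=\min\{1/4,s/(4d)\}$ and $M=\lceil4s/(c_*d_*)\rceil$. Split the sample into $M+1$ blocks of size $\lfloor n/(M+1)\rfloor$, with empirical measures $\Pb^{(0)},\dots,\Pb^{(M)}$. (If $n\le M$, the estimator is $0$.) The set $\mathcal Q$ of observed densities of laws in $\cP_s$ is totally bounded in sup norm. Fix a finite $n^{-1}$-net of elements of $\mathcal Q$. The pilot $\widehat q$ is the point of the net closest to $\Pi_{n^{-1/(4d)}}\Pb^{(0)}$.

For a resolution $h$, define four frequency bands and their weights by
\begin{gather*}
\Delta_0=\Pi_{h^{1/2}},\quad \Delta_1=\Pi_{h^{3/4}}-\Pi_{h^{1/2}},\quad
\Delta_2=\Pi_h-\Pi_{h^{3/4}},\quad \Delta_3=\mathrm{Id}-\Pi_h,\\
(a_0,a_1,a_2,a_3)=(0,\tfrac12,\tfrac34,1).
\end{gather*}
Put $\widehat u^{(i)}_l=\Delta_l\Pb^{(i)}-\mathbf 1\{l=0\}\widehat q$, and let $\mathcal L_j=\{l\in\{0,1,2,3\}^j:\sum_ia_{l_i}<2\}$. For $l\in\mathcal L_j$, sort the entries so that $l_1\ge\dots\ge l_j$ and set
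\[
T_l=\big\langle\widehat u^{(1)}_{l_1},\;D^{j-1}\Phi(\widehat q)\big[\widehat u^{(2)}_{l_2},\dots,\widehat u^{(j)}_{l_j}\big]\big\rangle .
\]
Only $l_1$ can equal $3$, so the arguments of $D^{j-1}\Phi$ are bounded functions. The estimator is
\begin{equation}\label{eq:est}
\widehat\psi_{n,h}(g)=\langle\Pb^{(1)},\Phi(\widehat q)\rangle+\sum_{j=2}^M\frac1{j!}\sum_{l\in\mathcal L_j}T_l .
\end{equation}
It is linear in $g$. Its first term is the usual influence-function estimator.

\begin{theorem}[Bias and variance of the coverage estimator]\label{thm:est}
For all $n\ge1$, $h\in[n^{-2/d_*},1]$, $P\in\cP_s$ and bounded measurable $g$ on $[0,1]^{d_0}$,
\begin{align*}
|\E\widehat\psi_{n,h}(g)-\psi(g)|&\lesssim h^{2s}\|g\|_1,\\
\E\{\widehat\psi_{n,h}(g)-\psi(g)\}^2&\lesssim h^{4s}\|g\|_1^2+\Big(\frac1n+\frac1{n^2h^{d_*}}\Big)\|g\|_2^2 .
\end{align*}
\end{theorem}

The proof is in Section~\ref{s:est}. No smoothness of $g$ is required, so $g$ may be the indicator of any prediction set. We write $\widehat\psi(\cC)$ for $\widehat\psi(\mathbf 1_\cC)$.

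\subsection{Higher-order Split Prediction and its optimality}

Define
\[
r_n=n^{-2\gamma/(2\gamma+d_0)}+n^{-4s/(2s+d_*)} .
\]
The algorithm uses two sufficiently large constants $A$ and $n_0$, chosen in Section~\ref{s:upper}. For $n<n_0$ it returns the whole cube.

\begin{algorithm}[Higher-order Split Prediction, $\hsp$]\label{alg}\leavevmode
\begin{enumerate}
\item \emph{Score.} Take three disjoint blocks of size $n'=\lfloor n/6\rfloor$. Put $b=n^{-1/(2\gamma+d_0)}$ and $h'=(n')^{-1/d_*}$. For $z\in[0,1]^{d_0}$, let $\widetilde\mu(z)$ be the median over the three blocks of $\widehat\psi_{n',h'}(K_b(z,\cdot))$. Truncate $\widetilde\mu$ to $[1/L,L]$ and normalize it to a density $\widehat\mu$. Let $\widehat f$ be the corresponding conditional density.

\item \emph{Candidates.} Order the points by decreasing $\widehat f$, breaking ties by $y$. This gives nested sets $\cC_c$, $0\le c\le1$, and levels $\theta_c\in[0,L^2]$ such that
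\[
\widehat\mu(\cC_c)=c,\qquad \{\widehat f>\theta_c\}\subseteq\cC_c\subseteq\{\widehat f\ge\theta_c\}.
\]

\item \emph{Calibration.} Put $c_1=1-\alpha+Ar_n$ and $J=\lceil\log_2n\rceil$. For $i=1,\dots,J$, take a fresh block of size $n_i=\lfloor n/(4i^2)\rfloor$. With $h_i=n_i^{-2/(2s+d_*)}$, compute on this block
\[
e_i=\widehat\psi_{n_i,h_i}(\cC_{c_i})-c_i,\qquad
c_{i+1}=\text{the point of $[0,1]$ nearest to }c_1-2e_i .
\]

\item \emph{Output.} Draw $\iota$ independently with $\Pb(\iota=i)=2^{-i}$, $i\ge1$. Return $\hC=\cC_{c_\iota}$ if $\iota\le J$, and the whole cube otherwise.
\end{enumerate}
\end{algorithm}

The blocks fit into the sample because $\sum_i1/(4i^2)<1/2$. Each round in Step~3 offsets the estimated error of the previous round. Each set is evaluated on fresh data, so the bias bound of Theorem~\ref{thm:est} applies to it.

Below, $L_0$ is a constant depending only on $d,\cS,\alpha,s,\gamma$.

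\begin{theorem}[Minimax length under marginal validity]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For every $n$, the $\hsp$ set satisfies
\[
1-\alpha\le\Pb\{Y_{n+1}\in\hC(X_{n+1})\}\le1-\alpha+\mathfrak Cr_n\qquad\text{for all }P\in\cP_s,
\]
and $\E\cE(\hC)\le\mathfrak Cr_n$ for all $P\in\cP_{s,\gamma}$.

\item[(ii)] Suppose that $\gamma\ge1$, $L\ge L_0$, and either $d_*>d_X$ or $\gamma=s$. For all large $n$, every procedure that satisfies \eqref{eq:valid} on $\cP_{s,\gamma}$ has
\[
\sup_{P\in\cP_{s,\gamma}}\E_P\cE(\hC)\gtrsim r_n .
\]

\item[(iii)] Suppose that $d_*>d_X$ and $L\ge L_0$. There is one law $P_0\in\cP_{s,\gamma}$, with infinitely differentiable density and mechanism, with the following property. For all large $n$, every procedure that satisfies \eqref{eq:valid} on $\cP_{s,\gamma}$ has
\[
\E_{P_0}\cE(\hC)\gtrsim n^{-4s/(2s+d_*)} .
\]
\end{enumerate}
\end{theorem}

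\begin{remark}[When missing data are free]
The rate $r_n$ has the complete-data order exactly when
\[
d_*\le2s\,(1+d_0/\gamma).
\]
By comparison, the doubly robust slack in Table~\ref{tab:compare} is of that order only when $d_*\le sd_0/\gamma$.
\end{remark}

\begin{remark}[No adaptation]
By part (iii), a procedure that guards against $s$-smooth mechanisms pays the second term of $r_n$ even when the truth is much smoother. The exponent of that term tends to zero with $s$. This gives a quantitative counterpart to the impossibility result of \citet{yang2024}.
\end{remark}

A stronger requirement is that coverage hold for the realized set with high probability:
\begin{equation}\label{eq:pac}
\Pb\{\mu(\hC)\ge1-\alpha\}\ge1-\delta .
\end{equation}
Such sets may undercover with probability $\delta$, so we measure them by the positive part $\cE_+$. Put $\epsilon_n=n^{-1/2}+n^{-4s/(4s+d_*)}$.

\begin{theorem}[Minimax length under training-conditional validity]\label{thm:pac}
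Fix $\delta\in(0,1/8]$. There is a procedure that satisfies \eqref{eq:pac} on $\cP_s$ for every $n$ and has
\[
\sup_{P\in\cP_{s,\gamma}}\E_P\cE_+(\hC)\lesssim n^{-2\gamma/(2\gamma+d_0)}+\epsilon_n .
\]
Under the conditions of Theorem~\ref{thm:main}(ii), the reverse inequality holds for all large $n$ and every procedure that satisfies \eqref{eq:pac} on $\cP_{s,\gamma}$.
\end{theorem}

The upper bounds are proved in Section~\ref{s:upper} and the lower bounds in Section~\ref{s:lower}.

\section{Application: Monotone and non-monotone designs}\label{sec:app}

To apply the theorems to a design, one only has to compute $d_*$.

\paragraph{Missing outcomes without auxiliary variables.}
Here $\cS=\{X\}$ and $d_*=d_X$. If $\gamma=s$, the first term of $r_n$ dominates for every $s$ and every dimension. An unknown propensity score then has no effect on the rate.

\paragraph{Dropout.}
Suppose there are $D$ follow-up visits, each recording $d_Z$ variables, and that $Y$ is measured last. Every incomplete pattern omits $Y$, so $d_*=d_X+Dd_Z$. If $\gamma=s\ge1$, dropout is free exactly when $Dd_Z\le2s+d_X+2$.

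\paragraph{Missed visits.}
The arthritis experiment of \citet{paul2025} has the incomplete patterns $X$, $(X,Z^1)$, $(X,Z^1,Z^2)$ and $(X,Z^1,Y)$. All four are relevant, the last because it omits $Z^2$. Hence $d_*$ is the dimension of $(X,Z^1,Z^2)$.

\paragraph{A pattern that shows the outcome can set the rate.}
Let $Z=(Z^1,Z^2,Z^3)$, with $Z^1$ scalar and $Z^2$ of large dimension. If $\cS=\{(X,Z^1),(X,Z^2,Y)\}$, then $d_*=d_X+\dim Z^2+1$. This holds although the probability of a missing outcome depends only on $(X,Z^1)$. Correcting for the first pattern requires the joint law of $(X,Z^1,Y)$, and the second pattern hides $Z^1$ in a way that depends on $Z^2$. If $Z^1$ is also recorded in the second pattern, that pattern becomes irrelevant and $d_*$ falls to $d_X+1$. Recording one more scalar can therefore improve the minimax rate by a power of $n$.

\section{Discussion}\label{sec:disc}

Under the stated smoothness conditions, the cost of missing data for a valid prediction set is the square of the doubly robust product, in a dimension read off from the pattern family. The gain comes from the fact that marginal coverage is an expectation, so noise in the calibration enters the length only at second order.

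Several questions are left open. We use one smoothness index for the mechanism and the full-data density, and we do not determine the rate for two different indices. For the same reason, when $d_*=d_X$ and $\gamma>s$, the lower bound of Section~\ref{s:lower} matches Theorem~\ref{thm:main}(i) only if the first term of $r_n$ dominates. Our target is coverage in the whole population, not coverage given a pattern. We also assume compact support and a positive probability of complete observation. Finally, $\hsp$ uses $s$, $\gamma$ and $L$, a search over a net, and constants that we have not optimized. It establishes what is attainable, and a practical version remains to be developed.

\newpage
\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}\Large\bf Supplement to ``Minimax Optimal Prediction Sets with Data Missing at Random''\end{center}

\section{The information operator and the identification map}

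The $L^2$ part of the first lemma is classical. Sup-norm bounds of this type were used for bivariate censoring by \citet{vdl1996}. We need a version for Hilbert-valued functions, because we will apply $\cM^{-1}$ to random functions.

\begin{lemma}\label{lem:inv}
Let $P\in\cP_s$ and let $\mathbb H$ be a separable real Hilbert space. For $r\in\{2,\infty\}$, the operator $\cM$ is invertible on $L^r([0,1]^d;\mathbb H)$, and the norm of its inverse is $O(1)$.
\end{lemma}

\begin{proof}
Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $\mathbb H$. Let $T$ be a set of coordinates. For every pattern $k\supseteq T$,
\begin{equation}\label{eq:pos}
E_T(u,\omega_kE_ku)=E_T\{\omega_k|E_ku|^2\}\ge0 .
\end{equation}
For $k=\infty$, this quantity is at least $L^{-1}E_T|u|^2$. Taking $T=\emptyset$ shows that the bounded self-adjoint operator $\cM$ on $L^2(p;\mathbb H)$ is at least $1/L$. This proves the case $r=2$.

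Now let $u\in L^2$ be such that $\cM u$ is bounded, and put $N_T=\|E_T|u|^2\|_\infty^{1/2}$. By \eqref{eq:pos} and the conditional Cauchy--Schwarz and Jensen inequalities,
\[
L^{-1}E_T|u|^2\le(E_T|u|^2)^{1/2}\Big\{\|\cM u\|_\infty+\sum_{S\not\supseteq T}(E_TE_S|u|^2)^{1/2}\Big\}.
\]
Since $1/L\le p\le L$, every $a\ge0$ satisfies
\[
E_TE_Sa\le L^4I_TI_Sa=L^4I_{T\cap S}a\le L^6E_{T\cap S}a .
\]
Hence
\[
N_T\le L\|\cM u\|_\infty+L^4\sum_{S\not\supseteq T}N_{T\cap S}.
\]
In this sum $T\cap S$ is a proper subset of $T$, and the sum is empty for $T=\emptyset$. Induction on the size of $T$ gives $N_T\lesssim\|\cM u\|_\infty$. For $T$ equal to the set of all coordinates, $N_T=\|u\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:map}
There is a constant $\rho>0$ such that, for each $q^\circ\in\mathcal Q$, the following hold on the ball $\|q-q^\circ\|_\infty<\rho$.
\begin{enumerate}
\item[(a)] Equations \eqref{eq:v} and \eqref{eq:phi} have solutions $v(q),\phi(q)\in L^\infty$ that are infinitely Fr\'echet differentiable, with $v(q^\circ)=1/\omega_\infty^\circ$. For each fixed $j\ge0$,
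\[
|D^j\Psi(q)[u^{(1)},\dots,u^{(j)}]|\lesssim\|g\|_1\prod_i\|u^{(i)}\|_\infty .
\]
\item[(b)] $\Psi(q)=\langle q,\Phi(q)\rangle$ and $D\Psi(q)[u]=\langle u,\Phi(q)\rangle$.
\item[(c)] If $q$ is the observed density of a law in $\cP_s$, then $\Psi(q)=\psi(g)$ for that law.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $(q^\circ,1/\omega^\circ_\infty)$, the denominators in \eqref{eq:v} are at least $1/L$. The left side of \eqref{eq:v} is therefore a smooth map between $L^\infty$ spaces on a ball of fixed radius, with uniformly bounded derivatives of each order. Its derivative in $v$ at the center is $u\mapsto-\cM(u/v)$, which has a uniformly bounded inverse by Lemma~\ref{lem:inv}.

The implicit function theorem gives $v(q)$ on a ball of fixed radius, with uniformly bounded derivatives of each order. Decrease the radius so that $v\ge1/2$, $q_\infty v\ge1/(2L)$, and the operator in \eqref{eq:phi} remains uniformly invertible. This defines a smooth $\phi(q)$. The bound follows from $\Psi(q)=\int g\,q_\infty v(q)$.

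(b) Put $\widetilde p=q_\infty v$, $\widetilde\omega_\infty=1/v$ and $\widetilde\omega_S=q_S/\widetilde p_S$. Then
\[
q_k=\widetilde\omega_k\widetilde p_k,\qquad \sum_k\widetilde\omega_k=1,\qquad
\sum_k\widetilde\omega_k\Phi_k=g,\qquad \widetilde p_k\Phi_k=I_k(\widetilde p\phi).
\]
The first and third identities give $\langle q,\Phi\rangle=\int\widetilde pg$. Let $\partial$ denote the derivative in the direction $u$. Then $u_k=\widetilde p_k\,\partial\widetilde\omega_k+\widetilde\omega_k\,\partial\widetilde p_k$, and so
\[
\langle u,\Phi\rangle=\int\widetilde p\,\phi\sum_k\partial\widetilde\omega_k+\int\partial\widetilde p\sum_k\widetilde\omega_k\Phi_k=\int g\,\partial\widetilde p=D\Psi(q)[u].
\]

(c) This is the uniqueness of the MAR factorization; compare \citet{gill1997}. Let $q_k=\omega_kp_k$. The functions $\widetilde\omega_k$ are nonnegative, and $\int\widetilde p=\sum_k\int q_k=1$. Hence $(\omega_k\widetilde p_k)$ and $(\widetilde\omega_kp_k)$ are probability densities. The number $\sum_k\int q_k\log(p_k/\widetilde p_k)$ is the Kullback--Leibler divergence of $q$ from the first of them. Its negative is the divergence of $q$ from the second. Both divergences are therefore zero. In particular $\omega_\infty p=\omega_\infty\widetilde p$, so $p=\widetilde p$.
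\end{proof}

\section{Proof of Theorem~\ref{thm:est}}\label{s:est}

The claim is trivial for $n\le M$, so let $n>M$. Put $u_l=\Delta_lq-\mathbf 1\{l=0\}\widehat q$. Then
\[
\sum_{l=0}^3u_l=q-\widehat q,\qquad \|u_l\|_\infty\lesssim h^{sa_l},\qquad
\widehat u^{(i)}_l=u_l+\Delta_l(\Pb^{(i)}-q).
\]

\paragraph{Step 1: the pilot.}
Let $b=n^{-1/(4d)}$. The function $\Pi_b(\Pb^{(0)}-q)$ is an average of centered i.i.d.\ elements of $L^2$ with norm $O(b^{-d/2})$. By the bounded differences inequality, its $L^2$ norm is $O(b^{-d/2}n^{-1/2})$ in every fixed moment. On the range of $\Pi_b$ we have $\|\cdot\|_\infty\lesssim b^{-d/2}\|\cdot\|_2$. Adding the approximation error $O(b^s)$ shows that $\|\Pi_b\Pb^{(0)}-q\|_\infty$ is $O(n^{-c_*})$ in every fixed moment. Also $\|\widehat q-q\|_\infty\le2\|\Pi_b\Pb^{(0)}-q\|_\infty+1/n$. By the choice of $M$,
\begin{equation}\label{eq:pilot}
\E\|\widehat q-q\|_\infty^{2(M+1)}\lesssim n^{-8s/d_*}\le h^{4s}.
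\end{equation}

\paragraph{Step 2: the conditional bias.}
By independence of the blocks and Lemma~\ref{lem:map}(b),
\[
\E[T_l\mid\widehat q]=D^j\Psi(\widehat q)[u_{l_1},\dots,u_{l_j}].
\]
The first term of \eqref{eq:est} has conditional mean $\Psi(\widehat q)+D\Psi(\widehat q)[q-\widehat q]$. Thus $\E[\widehat\psi_{n,h}(g)\mid\widehat q]$ is the Taylor polynomial of $\Psi$ of degree $M$ at $\widehat q$, evaluated at $q$, with the terms $l\notin\mathcal L_j$ removed.

Each removed term has $\sum_ia_{l_i}\ge2$, and so is $O(h^{2s}\|g\|_1)$. If $\|\widehat q-q\|_\infty<\rho$, Lemma~\ref{lem:map} shows that the full Taylor polynomial differs from $\psi(g)$ by $O(\|g\|_1\|\widehat q-q\|_\infty^{M+1})$. The same bound holds otherwise, because both quantities are $O(\|g\|_1)$. With \eqref{eq:pilot}, this gives
\begin{equation}\label{eq:cb}
\E\big\{\E[\widehat\psi_{n,h}(g)\mid\widehat q]-\psi(g)\big\}^2\lesssim h^{4s}\|g\|_1^2 .
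\end{equation}
This proves the bias bound. From now on we condition on $\widehat q$, and $\cM$ denotes the operator at $\widehat q$.

\paragraph{Step 3: derivatives in random directions.}
For a random function $V$ and $r\in\{2,\infty\}$, define
\[
\tn{V}_r=\big\|\{\E V(\cdot)^2\}^{1/2}\big\|_r .
\]
Put $(b_0,b_1,b_2)=(h^{1/2},h^{3/4},h)$. Consider independent directions $u^{(i)}$, indexed by a set $\mathcal A$ of size at most $M$. Each direction is of one of two kinds. It is either a deterministic $u_l$, in which case we put $N_i=1$, or an estimate $\widehat u_l^{(i)}$ with $l\le2$, in which case we put $N_i^2=1+1/(nb_l^{d_*})$. Let $\partial_{\mathcal A}$ denote the derivative at $\widehat q$ in these directions. We claim that
\begin{equation}\label{eq:claim}
\tn{\partial_{\mathcal A}v}_\infty\lesssim\prod_{i\in\mathcal A}N_i,\qquad
\sum_k\tn{\partial_{\mathcal A}\Phi_k}_2\lesssim\|g\|_2\prod_{i\in\mathcal A}N_i .
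\end{equation}
We use four facts, valid for $r\in\{2,\infty\}$.
\begin{enumerate}
\item[(F1)] If $V$ and $V'$ are independent, then $\tn{VV'}_r\le\tn{V}_r\tn{V'}_\infty$.
\item[(F2)] The maps $I_S$ and $\cM^{-1}$ are bounded for $\tn{\cdot}_r$.
\item[(F3)] $\tn{u_S^{(i)}}_\infty\lesssim N_i$ for $S\in\cS$.
\item[(F4)] If $V$ is independent of $u^{(i)}$, then $\tn{I_S(u^{(i)}_\infty V)}_r\lesssim N_i\tn{V}_r$ for $S\in\cS$.
\end{enumerate}
Fact (F1) is immediate. Fact (F2) follows from Jensen's inequality and Lemma~\ref{lem:inv}, with $\mathbb H$ the $L^2$ space of the sample.

In (F3) and (F4), the deterministic part of $u^{(i)}$ is bounded and satisfies the stated bounds. Its random part is a signed sum of at most two terms $\Pi_b(\Pb^{(i)}-q)$ with $b\ge b_l$. The $S$-component of such a term has pointwise variance $O(1/(nb^{d_*}))$, since $S$ has at most $d_*$ coordinates. This gives (F3).

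For (F4), fix $w_S$ and condition on $V$. The value at $w_S$ of $I_S\{V\,[\Pi_b(\Pb^{(i)}-q)]_\infty\}$ is the centered empirical mean of
\[
\mathbf 1\{C=\infty\}\,K_b(w_S,W_S)\,[\Pi_bV(w_S,\cdot)](W_{S^c}).
\]
The density $q_\infty$ is bounded and $\Pi_b$ is an $L^2$ contraction. The variance of this mean is therefore $O\big((nb^{d_*})^{-1}I_S(V^2)(w_S)\big)$. Taking expectations over $V$ proves (F4) for both values of $r$.

We now prove \eqref{eq:claim} by induction on the size of $\mathcal A$. The case $\mathcal A=\emptyset$ follows from Lemma~\ref{lem:inv}. The essential point is that $q_\infty$ enters \eqref{eq:v}, \eqref{eq:phi} and $\Phi_S$ only linearly inside some $I_S$. For any smooth $F(q)$,
\[
\partial_{\mathcal A}I_S(q_\infty F)=I_S(\widehat q_\infty\,\partial_{\mathcal A}F)+\sum_{i\in\mathcal A}I_S\big(u^{(i)}_\infty\,\partial_{\mathcal A\setminus\{i\}}F\big).
\]

Apply $\partial_{\mathcal A}$ to \eqref{eq:v}. The terms containing $\partial_{\mathcal A}v$ add up to $-\cM(\partial_{\mathcal A}v/v)$. Every other term is a bounded deterministic function times a product of factors of the forms
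\[
u^{(i)}_S,\qquad \partial_{\mathcal B}v,\qquad I_S(\widehat q_\infty\partial_{\mathcal B}v),\qquad I_S(u^{(i)}_\infty\partial_{\mathcal B}v),
\]
with $\mathcal B\subsetneq\mathcal A$. Each index of $\mathcal A$ occurs exactly once in each product, so the factors are independent. Facts (F1)--(F4) with $r=\infty$ and the induction hypothesis give the first bound in \eqref{eq:claim}.

Next apply $\partial_{\mathcal A}$ to \eqref{eq:phi}. The terms containing $\partial_{\mathcal A}\phi$ add up to $\cM\partial_{\mathcal A}\phi$. Every other term is a product as above, in which $\partial_{\mathcal A}v$ may now appear, with exactly one further factor. That factor is one of
\[
\partial_{\mathcal B}\phi,\qquad I_S(\widehat q_\infty\,\partial_{\mathcal B'}v\,\partial_{\mathcal B}\phi),\qquad I_S(u^{(i)}_\infty\,\partial_{\mathcal B'}v\,\partial_{\mathcal B}\phi),
\]
with $\mathcal B\subsetneq\mathcal A$. Again each index occurs once. Bound this factor in $\tn{\cdot}_2$ and all the others in $\tn{\cdot}_\infty$. This gives the bound for $\partial_{\mathcal A}\phi$. The derivative $\partial_{\mathcal A}\Phi_S$ is a sum of products of the same kind, with $\mathcal B=\mathcal A$ allowed. This completes the proof of \eqref{eq:claim}.

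\paragraph{Step 4: the conditional variance.}
The first term of \eqref{eq:est} has variance $O(\|g\|_2^2/n)$. For $T_l$, replace the estimated directions by their means one at a time. The symmetry of $D^j\Psi$ gives
\[
T_l-\E T_l=\sum_{i=1}^j\langle\Pb^{(i)}-q,\Delta_{l_i}V_i\rangle,\qquad
V_i=D^{j-1}\Phi(\widehat q)\big[u_{l_1},\dots,u_{l_{i-1}},\widehat u^{(i+1)}_{l_{i+1}},\dots,\widehat u^{(j)}_{l_j}\big].
\]
Here $V_i$ is independent of block $i$, and $\Delta_{l_i}$ has $L^2$ norm at most $2$. By \eqref{eq:claim},
\[
\operatorname{Var}(T_l)\lesssim\frac{\|g\|_2^2}{n}\prod_{i=2}^j\Big(1+\frac1{nb_{l_i}^{d_*}}\Big).
\]

Put $\kappa=h^{-d_*}$, so that $\kappa\le n^2$. An entry $l_i=0$ contributes the factor $1+\kappa^{1/2}/n\le2$. Since the entries are sorted and $\sum_ia_{l_i}<2$, the nonzero entries among $l_2,\dots,l_j$ form one of the lists $\emptyset$, $(1)$, $(2)$ or $(1,1)$. The lists $(1)$ and $(2)$ contribute at most $1+\kappa/n$. The list $(1,1)$ contributes
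\[
(1+\kappa^{3/4}/n)^2\le2(1+\kappa^{3/2}/n^2)\le2(1+\kappa/n).
\]
There are $O(1)$ terms in \eqref{eq:est}. The conditional variance is therefore $O\{(n^{-1}+\kappa n^{-2})\|g\|_2^2\}$. Together with \eqref{eq:cb}, this proves the theorem. \qed

\section{Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:pac}}\label{s:upper}

\subsection*{The score and the candidate sets}

Let $P\in\cP_s$. We have $\psi(K_b(z,\cdot))=\Pi_b\mu(z)$. By Theorem~\ref{thm:est}, each of the three estimates in Step~1 has mean squared error $O(n^{-4s/d_*}+b^{-d_0}/n)=O(r_n)$ about this value. Their median errs by more than $t$ only if two of them do, which has probability $O(r_n^2/t^4)$. Hence
\begin{equation}\label{eq:score}
\sup_z\E|\widetilde\mu(z)-\Pi_b\mu(z)|^3\lesssim r_n^{3/2}.
\end{equation}
Truncation to $[1/L,L]$ does not increase the distance to $\mu$ at any point. So $\|\widehat\mu-\mu\|_1\le2\|\widetilde\mu-\mu\|_1$.

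Under Assumption~\ref{a:2}, every measurable set $B$ satisfies
\begin{equation}\label{eq:margin}
|B|^2\le4L\int_B|f-\lambda| .
\end{equation}
Indeed, $\int_B|f-\lambda|\ge t(|B|-Lt)$, and we may take $t=|B|/(2L)$. In particular, $|\cC\triangle\cC^*|^2\lesssim\cR(\cC)$ for every $\cC$.

\begin{lemma}\label{lem:regret}
Let $P\in\cP_{s,\gamma}$. There is a random variable $\Gamma\ge\|\widehat\mu-\mu\|_1^2$ with $\E\Gamma\lesssim r_n$ such that
\[
\cR(\cC_c)\lesssim(c-1+\alpha)^2+\Gamma\qquad\text{for all }c\in[0,1].
\]
\end{lemma}

\begin{proof}
Put $B=\{|f-\lambda|\le2|\widehat f-f|\}$ and $\Gamma=\|\widehat\mu-\mu\|_1^2+\int_B|f-\lambda|$. We have $\|\Pi_b\mu-\mu\|_\infty\lesssim b^\gamma\le r_n^{1/2}$, and
\[
|\widehat f-f|(x,y)\lesssim|\widetilde\mu-\mu|(x,y)+\int|\widetilde\mu-\mu|(x,y')\,dy' .
\]
By \eqref{eq:score}, $\E\|\widehat\mu-\mu\|_1^2\lesssim r_n$ and $\sup_z\E|\widehat f(z)-f(z)|^3\lesssim r_n^{3/2}$. The upper margin bound holds trivially for $t>1/L$ as well. Markov's inequality and a split into dyadic shells of $|f-\lambda|/\sqrt{r_n}$ give
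\[
\E\int_B|f-\lambda|\lesssim\int|f-\lambda|\min\{1,r_n^{3/2}|f-\lambda|^{-3}\}\lesssim r_n\sum_{j\ge0}2^{2j}2^{-3j}\lesssim r_n .
\]
So $\E\Gamma\lesssim r_n$.

Outside $B$, the ratio $(\widehat f-\lambda)/(f-\lambda)$ lies in $(1/2,3/2)$. Put $D=|c-1+\alpha|+L|B|+\|\widehat\mu-\mu\|_1$, and let $0<t\le1/L$. If $\theta_c>\lambda+2t$, then $\cC_c\subseteq B\cup\{f>\lambda+t\}$. The lower margin bound then gives
\[
c\le\|\widehat\mu-\mu\|_1+L|B|+1-\alpha-t/L^2,
\]
so $t\le L^2D$. If $\theta_c<\lambda-2t$, then $\cC_c\supseteq\{f\ge\lambda-t\}\setminus B$, and the same conclusion follows. Since $\theta_c$ and $\lambda$ lie in $[0,L^2]$, we obtain $|\theta_c-\lambda|\lesssim D$.

At a point of $(\cC_c\triangle\cC^*)\setminus B$, the value $\widehat f$ lies between $\lambda$ and $\theta_c$. Hence $|f-\lambda|\le2|\theta_c-\lambda|$ there. The upper margin bound gives $\cR(\cC_c)\lesssim\int_B|f-\lambda|+D^2$. Finally, $D^2\lesssim(c-1+\alpha)^2+\Gamma$ by \eqref{eq:margin}.
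\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}(i)}

Let $P\in\cP_s$ and $\zeta=\min\{1-\alpha,\alpha/2\}$. Take $n$ so large that $Ar_n\le\alpha/2$, that $n_J\ge1$, and that $8\|\Pi_b\mu-\mu\|_\infty\le\zeta$ on $\cP_s$. The last condition can be met because $\|\Pi_b\mu-\mu\|_\infty\lesssim b^s$. Until $A$ is chosen, no implied constant depends on $A$.

Put $\eta_i=\widehat\psi_{n_i,h_i}(\cC_{c_i})-\mu(\cC_{c_i})$. Block $i$ is independent of $\cC_{c_i}$, so Theorem~\ref{thm:est} gives
\begin{equation}\label{eq:eta}
|\E\eta_i|+\E\eta_i^2\lesssim n_i^{-1}+n_i^{-4s/(2s+d_*)}\lesssim i^4r_n .
\end{equation}
Since $\widehat\mu(\cC_{c_i})=c_i$, we have
\[
|e_i|\le|\eta_i|+\|\widehat\mu-\mu\|_1\le G_i+\zeta/4,\qquad
G_i=|\eta_i|+2\|\widetilde\mu-\Pi_b\mu\|_1 .
\]
By \eqref{eq:score} and \eqref{eq:eta}, $\E G_i^2\lesssim i^4r_n$. The point $c_1$ is at distance at least $\zeta$ from both $0$ and $1$. Therefore
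\[
|c_{i+1}-(c_1-2e_i)|\le(2|e_i|-\zeta)_+\le(2G_i-\zeta/2)_+\le2G_i^2/\zeta .
\]
We have shown that
\[
\E c_{i+1}=c_1-2\E e_i+O(i^4r_n),\qquad \E\mu(\cC_{c_i})=\E c_i+\E e_i+O(i^4r_n).
\]
Multiply the second identity by $2^{-i}$ and sum over $i$. By the first identity, the terms $\E e_i$ with $i<J$ cancel. This leaves
\[
\E\mu(\hC)=2^{-J}+\sum_{i=1}^J2^{-i}\E\mu(\cC_{c_i})
=2^{-J}+(1-2^{-J})c_1+2^{-J}\E e_J+O(r_n).
\]
Now $2^{-J}\le1/n\le r_n$ and $|\E e_J|\lesssim1+J^4r_n\lesssim1$. Hence
\[
|\E\mu(\hC)-(1-\alpha)-Ar_n|\le\mathfrak C'r_n
\]
for a constant $\mathfrak C'$ that does not depend on $A$. Choose $A=\mathfrak C'$, and then choose $n_0$ so that the conditions on $n$ hold for $n\ge n_0$. This proves both coverage bounds for $n\ge n_0$. For $n<n_0$, the whole cube satisfies all the claims of part (i) after enlarging $\mathfrak C$.

Now let $P\in\cP_{s,\gamma}$. Then $\E e_i^2\lesssim\E\eta_i^2+\E\Gamma\lesssim i^4r_n$. Also $|c_{i+1}-1+\alpha|\le Ar_n+2|e_i|$. Lemma~\ref{lem:regret} gives $\E\cR(\cC_{c_i})\lesssim i^4r_n$, and so
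\[
\E\cR(\hC)\lesssim2^{-J}+\sum_i2^{-i}i^4r_n\lesssim r_n .
\]
By \eqref{eq:id} and the upper bound on coverage, $\E\cE(\hC)\lesssim r_n$. \qed

\subsection*{Proof of the upper bound in Theorem~\ref{thm:pac}}

For $n$ below a constant, return the whole cube. Otherwise run Steps 1 and 2 of Algorithm~\ref{alg} and condition on their output. On $n''=\lfloor n/2\rfloor$ fresh observations, compute $\widehat\psi=\widehat\psi_{n'',h}$ with $h=(n'')^{-2/(4s+d_*)}$. By Theorem~\ref{thm:est}, its mean squared error is $O(\epsilon_n^2)$ for every fixed set.

Put $G=\lceil1/\epsilon_n\rceil$ and $F_j=\mu(\cC_{j/G})$ for $j=0,\dots,G$. The sets are nested and $\mu/\widehat\mu\in[L^{-3},L^3]$, so $F_{j+1}-F_j\asymp\epsilon_n$. For a constant $A'\ge1$, let $\widehat\jmath$ be the least $j$ with $\widehat\psi(\cC_{j/G})\ge1-\alpha+A'\epsilon_n$. If there is no such $j$, put $\widehat\jmath=G$. Return $\cC_{\widehat\jmath/G}$.

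If $F_j<1-\alpha$, then $j<G$, and Chebyshev's inequality gives
\[
\Pb(\widehat\jmath=j)\lesssim\frac{\epsilon_n^2}{(A'\epsilon_n+1-\alpha-F_j)^2}.
\]
The sum over these $j$ is $O(1/A')$. Thus \eqref{eq:pac} holds on $\cP_s$ for a suitable $A'$. The same display gives $\E(1-\alpha-F_{\widehat\jmath})_+^2\lesssim G\epsilon_n^2\lesssim\epsilon_n$.

For $t>0$, let $j$ be the first index with $F_j\ge1-\alpha+(A'+t)\epsilon_n$, if one exists. Then $\Pb(\widehat\jmath>j)\lesssim t^{-2}$. Whether or not such an index exists, it follows that
\[
\Pb\{F_{\widehat\jmath}>1-\alpha+(A'+t+\mathfrak C)\epsilon_n\}\lesssim t^{-2}.
\]
Integrating gives $\E(F_{\widehat\jmath}-1+\alpha)_+\lesssim\epsilon_n$, and hence also $\E(F_{\widehat\jmath}-1+\alpha)^2\lesssim\epsilon_n$.

Let $P\in\cP_{s,\gamma}$. We have $|F_j-j/G|^2\le\Gamma$ for all $j$. Lemma~\ref{lem:regret} and \eqref{eq:id} now give $\E\cE_+(\hC)\lesssim\epsilon_n+r_n$. The second term of $r_n$ is at most $\epsilon_n$, which completes the proof. \qed

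\section{Proof of the lower bounds in Theorems~\ref{thm:main} and \ref{thm:pac}}\label{s:lower}

In this section we work with the original, unreduced data. Any auxiliary randomness is treated as part of the sample, which does not change the divergences below. Put
\[
\mu_\tau(x,y)=\tfrac32-y+\tau(y-\tfrac12).
\]
For small $\tau\ge0$ and $L\ge L_0$, this density satisfies Assumption~\ref{a:2}. At $\tau=0$ the oracle set is $\cC^*=\{y<y_0\}$, where $y_0\in(0,1)$ depends only on $\alpha$. With $\kappa_0=y_0(1-y_0)/2$, every set $\cC$ satisfies
\begin{equation}\label{eq:shift}
\mu_\tau(\cC)\le\mu_0(\cC)-\kappa_0\tau+\tau|\cC\triangle\cC^*| .
\end{equation}

\subsection*{Hiding a shift of the outcome distribution}

\begin{prop}\label{prop:mix}
Let $d_*>d_X$ and $L\ge L_0$. There is a law $P_0\in\cP_{s,\gamma}$, with infinitely differentiable density and mechanism and with $(X,Y)$-density $\mu_0$, for which the following holds. For every small $h$ with $1/h$ an integer, there is a finite family of laws $P_\sigma\in\cP_{s,\gamma}$, all with $(X,Y)$-density $\mu_\tau$ for $\tau=h^{2s}$, such that
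\[
\chi^2(\overline Q,Q_0)\le\exp(\mathfrak Cn^2h^{4s+d_*})-1 .
\]
Here $Q_0$ is the law of the observed sample under $P_0$, and $\overline Q$ is the average of its laws under the $P_\sigma$.
\end{prop}

\begin{proof}
The shift in the law of $Y$ is passed along a chain of patterns by smooth perturbations. In the last pattern it is hidden by random oscillations.

\emph{The chain.} Take a relevant pattern with $d_*$ coordinates, and a shortest chain $S_0=\{Y\},S_1,\dots,S_m$ leading to it. By minimality, these patterns are distinct and $S_j\subseteq S_i$ whenever $j\le i-2$. For $0\le i<m$, choose a coordinate $z_i\in S_i\setminus S_{i+1}$; thus $z_0=y$. For $1\le l\le m$ we then have
\begin{equation}\label{eq:chain}
z_i\in S_l\ \text{ if }i\le l-2\text{ or }i=l,\qquad
z_i\notin S_l\ \text{ if }i=l-1\text{ or }i>l .
\end{equation}
The case $i>l$ holds because $S_l\subseteq S_{i+1}$. The coordinates $z_i$ are distinct, and $z_1,\dots,z_{m-1}$ are auxiliary. Incomplete patterns outside the chain are given probability zero.

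\emph{The smooth perturbations.} Put $\varrho=1/(12m)$ and $\beta(u)=\frac12\cos2\pi u$. On $[0,1]$ we have $\int\beta=0$ and $\int\beta^2=1/8$. Start with $p^{(1)}=\mu_\tau$. Given a function $p^{(l)}$ of $z_0,\dots,z_{l-1}$ and mechanisms $\omega_1,\dots,\omega_{l-1}$, define
\begin{align*}
\bar p^{(l)}&=\int p^{(l)}\,dz_{l-1}, &
\pi^{(l)}&=1-\sum_{i<l}\omega_i,\\
H^{(l)}&=p^{(l)}\Big(\pi^{(l)}-\frac{\varrho}{\bar p^{(l)}}\Big), &
T^{(l)}&=\frac{\bar p^{(l)}}{\varrho}\big(H^{(l)}-H_0^{(l)}\big).
\end{align*}
The subscript $0$ denotes the same quantity at $\tau=0$. If $l<m$, put
\[
\omega_l=\frac{\varrho\{1+\beta(z_l)\}}{\bar p^{(l)}},\qquad
p^{(l+1)}=p^{(l)}+8T^{(l)}\beta(z_l).
\]
By \eqref{eq:chain}, $\omega_l$ depends only on coordinates in $S_l$. At $\tau=0$ we have $T^{(l)}=0$ and $p^{(l)}=\mu_0$. For small $\tau$, all these functions are jointly smooth in $\tau$ and $w$. They therefore differ from their values at $\tau=0$ by $O(\tau)$ in every fixed H\"older norm.

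We claim that
\begin{equation}\label{eq:T}
\int T^{(l)}\,dz_{l-1}=0\qquad(1\le l\le m).
\end{equation}
We have $\int H^{(l)}dz_{l-1}=\int p^{(l)}\pi^{(l)}dz_{l-1}-\varrho$. It suffices to show that the last integral does not depend on $\tau$. For $l=1$ it equals $1$. For $1\le l<m$,
\[
\int p^{(l+1)}\pi^{(l+1)}dz_l
=\int\big(p^{(l)}+8T^{(l)}\beta\big)\Big(\pi^{(l)}-\frac{\varrho(1+\beta)}{\bar p^{(l)}}\Big)dz_l
=H^{(l)}-\frac{\varrho T^{(l)}}{\bar p^{(l)}}=H_0^{(l)} .
\]
This proves \eqref{eq:T}.

Next, we have
\begin{equation}\label{eq:marg}
I_{S_l}p^{(m)}=\bar p^{(l)}\qquad(1\le l\le m).
\end{equation}
To see this, write $p^{(m)}=p^{(l)}+\sum_{i=l}^{m-1}8T^{(i)}\beta(z_i)$ and use \eqref{eq:chain}. The term $i=l$ vanishes on integrating out $z_{l-1}$, by \eqref{eq:T}. Each term $i>l$ vanishes on integrating out $z_i$.

\emph{The oscillations.} We need a smooth $\varphi$ supported on $[-1,1]$ with $\sum_{j\in\mathbb Z}\varphi(u-j)^2=1$ and $\int\varphi=0$. For $u\in[0,1]$, put $\varphi(u)=\cos\vartheta(u)$ and $\varphi(u-1)=\sin\vartheta(u)$. Here $\vartheta$ is smooth, equal to $0$ near $0$, and equal to $\pi/2$ near $1$. The integral of $\varphi$ is positive if $\vartheta$ is monotone, and negative if $\vartheta$ is near $5\pi/4$ on most of the interval. Some convex combination of two such choices of $\vartheta$ gives integral zero.

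For independent uniform signs $\sigma_j$, indexed by $j\in\{1,\dots,1/h\}^{S_m}$, put
\[
\xi_\sigma(w_{S_m})=\sum_j\sigma_j\prod_{i\in S_m}\varphi(w_i/h-j_i),
\]
where each factor is extended with period $1$ in $w_i$. Then $\E_\sigma\xi_\sigma=0$ and $\E_\sigma\xi_\sigma^2=1$ at every point. Moreover $|\xi_\sigma|\le2^{d_*}$, $\|\xi_\sigma\|_{C^s}\lesssim h^{-s}$, and $\xi_\sigma$ integrates to zero along each coordinate of $S_m$.

With $\tau=h^{2s}$, define $P_\sigma$ by the mechanisms $\omega_l$ for the patterns $S_l$, $l<m$, together with
\[
p_\sigma=p^{(m)}+h^{-s}T^{(m)}\xi_\sigma,\qquad
\omega_{m,\sigma}=\frac{\varrho(1+h^s\xi_\sigma)}{\bar p^{(m)}} .
\]
Define $P_0$ by the density $\mu_0$, the mechanisms $\omega_l$ at $\tau=0$ for $l<m$, and $\omega_{m,0}=\varrho/\bar p_0^{(m)}$.

For small $h$ we have $p_\sigma\ge1/4$, and each of the $m$ mechanisms lies in $[0,6\varrho]$. Hence $\omega_\infty\ge1/2$. The $C^s$ norms are bounded by a constant that does not depend on $L$, because $T^{(m)}=O(h^{2s})$ in every H\"older norm.

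The $(X,Y)$-marginal of $p^{(m)}$ is $\mu_\tau$, since each term $T^{(l)}\beta(z_l)$ vanishes on integrating out $z_l$. The term $T^{(m)}\xi_\sigma$ does not change this marginal. For $m\ge2$, integrate out the auxiliary coordinate $z_{m-1}\notin S_m$ and use \eqref{eq:T}. For $m=1$, the function $T^{(1)}$ depends only on $y$. In that case $S_1$ contains an auxiliary coordinate, because $d_*>d_X$, and $\xi_\sigma$ integrates to zero along it. Thus all these laws belong to $\cP_{s,\gamma}$ when $L\ge L_0$.

\emph{The observed densities agree on average.} By \eqref{eq:T} and \eqref{eq:marg}, the observed density $q_\sigma$ has components
\begin{align*}
q_{\sigma,S_l}&=\varrho\{1+\beta(z_l)\}+h^{-s}\omega_l\,I_{S_l}(T^{(m)}\xi_\sigma)\qquad(l<m),\\
q_{\sigma,S_m}&=\varrho(1+h^s\xi_\sigma),\\
q_{\sigma,\infty}&=p_\sigma\,(\pi^{(m)}-\omega_{m,\sigma}).
\end{align*}
Their means over $\sigma$ are $\varrho\{1+\beta(z_l)\}$, $\varrho$, and $H^{(m)}-\varrho T^{(m)}/\bar p^{(m)}=H_0^{(m)}$. These are exactly the components of the observed density $q_0$ of $P_0$, and each is bounded away from zero. The formulas also show that $\|q_\sigma-q_0\|_\infty\lesssim h^s$. Flipping one sign changes $\xi_\sigma$ by $O(1)$ on a set of measure $O(h^{d_*})$, so it changes $q_\sigma$ by $O(h^{s+d_*})$ in $L^1$.

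For independent sign vectors $\sigma$ and $\sigma'$, put
\[
\Lambda=\sum_k\int\frac{(q_{\sigma,k}-q_{0,k})(q_{\sigma',k}-q_{0,k})}{q_{0,k}},
\]
where $k$ runs over $S_1,\dots,S_m,\infty$. Then $\E\Lambda=0$ and $1+\Lambda\ge0$. The variable $\Lambda$ is a function of $2h^{-d_*}$ independent signs, and flipping one of them changes it by $O(h^{2s+d_*})$. The bounded differences inequality for moment generating functions gives
\[
1+\chi^2(\overline Q,Q_0)=\E(1+\Lambda)^n\le\E e^{n\Lambda}\le\exp(\mathfrak Cn^2h^{4s+d_*}).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}(iii)}

Take $h\asymp n^{-2/(2s+d_*)}$ in Proposition~\ref{prop:mix}. Then $\tau\asymp n^{-4s/(2s+d_*)}$ and $n^2h^{4s+d_*}\asymp\tau$. Hence $\chi^2(\overline Q,Q_0)\lesssim\tau$.

Put $e=\E_{P_0}\cE(\hC)$. Validity at $P_0$, together with \eqref{eq:id} and \eqref{eq:margin}, gives
\[
\E_{P_0}\mu_0(\hC)\le1-\alpha+\lambda e,\qquad \E_{P_0}|\hC\triangle\cC^*|^2\lesssim e .
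\]
Consider the statistic $F=\mu_\tau(\hC)$. Since $|F-\mu_\tau(\cC^*)|\le2|\hC\triangle\cC^*|$, we have $\operatorname{Var}_{P_0}F\lesssim e$. By \eqref{eq:shift},
\[
\E_{P_0}F\le1-\alpha+\lambda e-\kappa_0\tau+\mathfrak C\tau\sqrt e .
\]
Validity at every $P_\sigma$ gives $\E_{\overline Q}F\ge1-\alpha$. By the Cauchy--Schwarz inequality,
\[
\E_{\overline Q}F-\E_{P_0}F\le\{\chi^2(\overline Q,Q_0)\operatorname{Var}_{P_0}F\}^{1/2}\lesssim\sqrt{\tau e}.
\]
Combining the last three statements gives $\tau\lesssim e+\sqrt{\tau e}$. Hence $e\gtrsim\tau$. \qed

\subsection*{The term $\epsilon_n$ in Theorem~\ref{thm:pac}}

Let $d_*>d_X$. Take $h$ equal to a small multiple of $n^{-2/(4s+d_*)}$, up to rounding, so that the total variation distance between $\overline Q$ and $Q_0$ is at most $1/4$. Suppose \eqref{eq:pac} holds on $\cP_{s,\gamma}$. Then, with $P_0$-probability at least $1-2\delta-1/4\ge1/2$, both $\mu_0(\hC)$ and $\mu_\tau(\hC)$ are at least $1-\alpha$. On this event, \eqref{eq:id}, \eqref{eq:margin} and \eqref{eq:shift} give
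\[
\cE(\hC)\ge0,\qquad \kappa_0\tau\le\lambda\cE(\hC)+\mathfrak C\tau\,\cE(\hC)^{1/2}.
\]
So $\cE(\hC)\gtrsim\tau$ on this event, and $\E_{P_0}\cE_+(\hC)\gtrsim n^{-4s/(4s+d_*)}$.

The same argument applies, for any $d_*$, to the two laws with no missing data and full-data densities $\mu_0$ and $\mu_\tau$. With $\tau$ a small multiple of $n^{-1/2}$, it gives the lower bound $n^{-1/2}$.

\subsection*{The complete-data term}

Let $\gamma\ge1$. Take $\omega_S=0$ for all $S$, and let $(X,Z)$ be uniform, with $Z$ independent of $(X,Y)$. Choose $b\asymp n^{-1/(2\gamma+d_0)}$ with $1/b$ an integer, and divide $[0,1]^{d_X}$ into cubes of side $b$.

Fix a nonzero smooth function with compact support in $(0,1)^{d_X}$ that is odd under $x_1\mapsto1-x_1$. Let $\zeta_j$ be its rescaled copy on cube $j$, with the same height. Fix also a smooth $\chi$ supported on $[-1,1]$, with $\int\chi=0$ and $\chi=1$ on $[-1/2,1/2]$. For signs $\sigma_j$ and a small constant $\eta>0$, put $a=\eta b^\gamma$ and
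\[
f_\sigma(y\mid x)=\tfrac32-y+a\sum_j\sigma_j\zeta_j(x)\,\chi\Big(\frac{y-y_0}b\Big).
\]
For small $\eta$ and large $n$, these are conditional densities with bounded $C^\gamma$ norm and $-3/2\le\partial_yf_\sigma\le-1/2$.

Flipping $\sigma_j$ amounts to reflecting $x$ within cube $j$. Hence the oracle level $\lambda$ is the same for all $\sigma$. Write it as $3/2-y'$. Since $\|f_\sigma-\mu_0\|_\infty\lesssim a$, we have $|y'-y_0|\lesssim a$. The bounds on the slope now show that these laws belong to $\cP_{s,\gamma}$ when $L\ge L_0$.

Let $D_j=\{(x,y):\zeta_j(x)\ne0,\ |y-y'|\le a|\zeta_j(x)|/2\}$. For small $\eta$ we have $|y-y_0|\le b/2$ on $D_j$, because $a\le\eta b$. So on $D_j$,
\[
f_\sigma-\lambda=y'-y+a\sigma_j\zeta_j(x).
\]
Thus $|f_\sigma-\lambda|\ge a|\zeta_j|/2$ on $D_j$, and flipping $\sigma_j$ replaces the oracle set $\cC_\sigma^*$ by its complement within $D_j$. Define
\[
\cR'_\sigma(\cC)=\sum_j\int_{D_j\cap(\cC\triangle\cC^*_\sigma)}\frac{a|\zeta_j|}2,\qquad
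\Sigma=\sum_j\int_{D_j}\frac{a|\zeta_j|}2\asymp a^2 .
\]
Then $\cR'_\sigma$ is at most $\Sigma$, and at most the excess mass $\cR$ under $f_\sigma$.

For sign vectors that differ in one place, the Kullback--Leibler divergence between the laws of the sample is $O(na^2b^{d_0})=O(\eta^2)$. For small $\eta$, their total variation distance is therefore at most $1/2$. The $j$th summands of the two losses add up to $\int_{D_j}a|\zeta_j|/2$ for every $\cC$. Pairing such vectors for each $j$, as in Assouad's lemma, shows that the average of $\E_\sigma\cR'_\sigma(\hC)$ over $\sigma$ is at least $\Sigma/4$.

Fix a $\sigma$ with $\E_\sigma\cR'_\sigma(\hC)\ge\Sigma/4$. Under \eqref{eq:valid}, identity \eqref{eq:id} gives $\lambda\E_\sigma\cE(\hC)\ge\Sigma/4$. Under \eqref{eq:pac}, it gives
\[
\lambda\E_\sigma\cE_+(\hC)\ge\E_\sigma\big[\cR'_\sigma(\hC)\,\mathbf 1\{\mu(\hC)\ge1-\alpha\}\big]\ge\Sigma/4-\delta\Sigma\ge\Sigma/8 .
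\]
In both cases the bound has order $n^{-2\gamma/(2\gamma+d_0)}$.

If $d_*>d_X$, this bound and the preceding ones prove Theorem~\ref{thm:main}(ii) and the lower bound in Theorem~\ref{thm:pac}. If $d_*=d_X$ and $\gamma=s$, then $n^{-4s/(2s+d_*)}\le n^{-4s/(4s+d_*)}\le n^{-2s/(2s+d_0)}$, so the bounds obtained without missing data suffice. \qed

\end{document}
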